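\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{conjecture}{Conjecture}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{{\mathbb R}}
\newcommand{\av}[1]{\big\langle #1 \big\rangle}

\begin{document}

\title[]{Neumann eigenvalue sums at fixed diameter are not always minimal for the disk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Laugesen, Pan and Son conjectured that among convex domains of given diameter, the disk minimizes the sum of the first $n$ Neumann eigenvalues, for each $n\geq3$. The conjecture is shown to fail for $n=3$ and for infinitely many other $n$. Further, the disk minimizes at most finitely many of the individual eigenvalues.

The counterexamples have constant width, and so they apply under perimeter normalization too. The first one extends to every dimension.
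\end{abstract}

\maketitle

\section{\bf Results}

This paper disproves a conjectured sharp lower bound for the Neumann eigenvalues of the Laplacian on convex domains. On a bounded convex domain in $\R^d$, the problem $-\Delta u=\mu u$ with $\partial u/\partial n=0$ has eigenvalues
\[
0=\mu_1<\mu_2\leq\mu_3\leq\dots\to\infty .
\]
Write $M_n=\mu_1+\dots+\mu_n$, and let $D$ denote the diameter, so that $\mu_nD^2$ and $M_nD^2$ are scale invariant.

The infimum of $M_2D^2$ equals $\pi^2$, by Payne and Weinberger \cite{PW60}, and is approached by thin rectangles. Thin domains do less well for longer sums, and the following was proposed in 2011.

\begin{conjecture}[Laugesen, Pan and Son {\cite[Conjecture 1.4]{LPS}}]
For each $n\geq3$, the disk minimizes $M_nD^2$ among convex plane domains.
\end{conjecture}

Already the case $n=3$ is false. Write $B$ for the unit ball.

\begin{theorem}\label{th:low}
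Let $d\geq2$. There are smooth convex domains $\Omega\subset\R^d$ of constant width $2$, arbitrarily close to $B$, such that
\[
\mu_jD^2\big|_\Omega<\mu_jD^2\big|_B,\qquad j=2,\dots,d+1 .
\]
In the plane one may take the domain with support function $1+\e\cos3\theta$, for any sufficiently small $\e\neq0$. Hence the disk minimizes neither $M_3D^2$ nor $\mu_3D^2$.
\end{theorem}

The proof is in Section~\ref{sec:low} and needs no numerical input. To see what happens in the plane, note that the perturbation keeps the diameter fixed and multiplies the area $A$ by $1-4\e^2$. This loss of area tends to raise the eigenvalues. On the other hand $\mu_3A$ falls, by a factor of roughly $1-4.8\e^2$, and the second effect is slightly the stronger.

Discarding finitely many values of $n$ does not repair the conjecture.

\begin{theorem}\label{th:sums}
For infinitely many $n$, the plane domain with support function $1+\e\cos3\theta$ has a smaller value of $M_nD^2$ than the disk, whenever $\e\neq0$ is sufficiently small (depending on $n$).

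More precisely, there is a constant $c>0$ such that at least $c\sqrt N$ integers $n\leq N$ have this property, for all large $N$.
\end{theorem}

The mechanism here is a resonance. The disk has arbitrarily close pairs of eigenvalues whose angular frequencies differ by $3$. The perturbation pushes such a pair apart, which benefits any sum that includes the lower eigenvalue and omits the upper one. See Sections~\ref{sec:sums} and~\ref{sec:pairs}.

For individual eigenvalues, failure is the rule.

\begin{theorem}\label{th:single}
For all but finitely many $n$, the disk is not even a local minimizer of $\mu_nD^2$ among convex plane domains. Specifically, for $k=3$ or for $k=5$, the domain with support function $1+\e\cos k\theta$ gives a smaller value whenever $\e\neq0$ is sufficiently small.
\end{theorem}

\begin{remark}\rm
Each of these plane domains has perimeter $2\pi$. Thus the planar statements remain true with diameter replaced by perimeter.
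\end{remark}

In high dimensions, the ball is not even approximately optimal.

\begin{theorem}\label{th:high}
With the infimum taken over bounded convex domains $\Omega\subset\R^d$,
\[
\limsup_{d\to\infty}\ \inf_\Omega\ \frac{\mu_{d+1}D^2\big|_\Omega}{\mu_{d+1}D^2\big|_B}\leq\frac14 .
\]
The same holds with $M_{d+1}$ in place of $\mu_{d+1}$.
\end{theorem}

Theorems~\ref{th:single} and~\ref{th:high} are proved in Sections~\ref{sec:single} and~\ref{sec:high}. Appendix~\ref{app} collects the facts we need about the ball.

We do not identify the true minimizer of $M_3D^2$. Nor do we decide whether the disk minimizes $M_nD^2$ for most $n$, a possibility that Theorem~\ref{th:sums} leaves open.

\section{\bf Literature and related work}

The conjecture was supported by results in special classes. Laugesen, Pan and Son \cite{LPS} proved that among triangles, the equilateral minimizes $\mu_3D^2$ and also $M_nD^2$ for every $n\geq3$. They showed too that among ellipses of given diameter, the disk minimizes each eigenvalue. Ellipses cannot detect the phenomenon in Theorem~\ref{th:low}, because their support functions contain only even harmonics.

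Bogosel, Henrot and Michetti \cite{BHM} studied individual Neumann eigenvalues of convex domains with given diameter or perimeter. They obtained existence results, computed candidate optimizers, and examined by perturbation the indices for which the disk can or cannot be extremal. Theorem~\ref{th:single} overlaps with that work. Its main point, like that of Theorem~\ref{th:low}, concerns the \emph{top} member of a multiple eigenvalue, which cannot be lowered at first order. Upper bounds in terms of diameter are better understood; see Kr\"oger \cite{K99} and Henrot and Michetti \cite{HM}.

The closest work in method is by Bogosel, Henrot and Lucardesi \cite{BHL}, on Dirichlet eigenvalues. They perturbed the disk through bodies of constant width, reduced the resulting Bessel quotients to rational functions, and found that the disk is a local minimizer for only finitely many indices. Section~\ref{sec:single} follows their strategy. The two boundary conditions behave differently at the bottom of the spectrum, since the disk passes their test for the first three Dirichlet eigenvalues.

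Second order expansions about the disk go back to Rayleigh \cite{R}. The map with constant Jacobian in Section~\ref{sec:sums} was used for eigenvalue sums on starlike domains by Laugesen and Siudeja \cite{LS14}. The constant in Theorem~\ref{th:high} is the spectral gap of the exponential distribution \cite{BL}, and the connection between that distribution and Poincar\'e inequalities on simplices is well known \cite{BW}.

\section{\bf Proof of Theorem~\ref{th:low}: perturbation by a cubic harmonic}\label{sec:low}

First we fix notation. Let $S=\partial B$, let $\av{\cdot}$ denote the average over $S$, and write $\nabla_S$ for the tangential gradient. Suppose $Y$ is a real spherical harmonic of odd degree with $\av{Y^2}=1$. For small $\e$, the function $1+\e Y$ is the support function of a smooth convex domain, which we call $\Omega_\e$. Since $Y$ is odd, $\Omega_\e$ has constant width $2$ and hence diameter $2$.

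Given $\mu>0$, define for smooth complex valued functions
\[
Q_\e(f,g)=\frac1{|S|}\int_{\Omega_\e}\big(\nabla f\cdot\nabla\bar g-\mu f\bar g\big)\,dx,
\qquad
e(f,g)=\nabla_Sf\cdot\nabla_S\bar g-\mu f\bar g .
\]
By the min--max principle, if $Q_\e$ is negative definite on an $n$-dimensional space then $\mu_n(\Omega_\e)<\mu$.

\begin{proposition}[Second variation]\label{pr:var}
Suppose $u$ and $v$ solve $\Delta f+\mu f=0$ on $\R^d$, and that $u_r=0$ on $S$. Put $w=u+\e v$. Then for each smooth $g$,
\begin{equation}\label{first}
Q_\e(w,g)=\e\av{v_r\bar g+Ye(u,g)}+O(\e^2).
\end{equation}
Further,
\begin{equation}\label{second}
\begin{split}
Q_\e(w,w)={}&\e\av{Ye(u,u)}+\e^2\av{v_r\bar v+2Y\operatorname{Re}e(u,v)}\\
&+\e^2\av{\tfrac12\big((d-1)Y^2-|\nabla_SY|^2\big)e(u,u)-Y^2|\nabla_Su|^2}+O(\e^3).
\end{split}
\end{equation}
\end{proposition}

The proposition is proved in Section~\ref{sec:var}. We deduce the theorem from it in three steps, taking
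\[
\mu=\mu_2(B)=\dots=\mu_{d+1}(B),\qquad s=\mu-d .
\]

\medskip
\noindent Step 1 --- The domain and the trial functions.

Identify $\R^d$ with the hyperplane $\xi_1+\dots+\xi_{d+1}=0$ in $\R^{d+1}$. The group $\Gamma$ of coordinate permutations acts on it orthogonally and irreducibly. Let $p$ be the restriction of $\xi_1^3+\dots+\xi_{d+1}^3$, which is nonzero because $d\geq2$, rescaled so that $\av{p^2}=1$. The Laplacian of $p$ is a $\Gamma$-invariant linear function, and so it vanishes. We take $Y=p|_S$. Then $\Omega_\e$ is $\Gamma$-invariant. When $d=2$ we have $Y=\sqrt2\cos3\theta$, after a rotation.

Choose orthonormal coordinates in $\R^d$ and write $x=r\omega$ with $\omega\in S$. Let $F_1$ and $F_2$ be the radial functions in Lemma~\ref{le:ball}, which satisfy
\[
F_1(1)=F_2(1)=1,\qquad F_1'(1)=0,\qquad F_2'(1)=s .
\]
For a real constant $t$ to be chosen below, put
\[
u_i=F_1(r)\,\omega_i,\qquad v_i=tF_2(r)\,(\partial_ip)(\omega),\qquad w_i=u_i+\e v_i,\qquad i=1,\dots,d .
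\]
Since $\partial_ip$ is a harmonic quadratic, Proposition~\ref{pr:var} applies to each $w_i$.

\medskip
\noindent Step 2 --- Reduction to a trace.

The vector field $W=(w_1,\dots,w_d)$ is $\Gamma$-equivariant. Hence the linear function $a\mapsto\int_{\Omega_\e}a\cdot W\,dx$ and the quadratic form $a\mapsto Q_\e(a\cdot W,a\cdot W)$ are $\Gamma$-invariant on $\R^d$. By irreducibility, the first is zero and the second is a multiple of $|a|^2$. In particular $Q_\e(w_i,1)=0$. Also $Q_\e(1,1)<0$. Therefore if
\begin{equation}\label{goal}
\sum_{i=1}^dQ_\e(w_i,w_i)<0,
\end{equation}
then $1,w_1,\dots,w_d$ span a $(d+1)$-dimensional space on which $Q_\e$ is negative definite. It follows that $\mu_{d+1}(\Omega_\e)<\mu$, which is the assertion of the theorem.

\medskip
\noindent Step 3 --- Evaluating the trace.

On $S$ we have $\sum_i|\nabla_Su_i|^2=d-1$ and $\sum_ie(u_i,u_i)=-(s+1)$. Thus the first order terms in \eqref{second} sum to zero, because $\av Y=0$.

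Spherical harmonics of degree $\ell$ have eigenvalue $L_\ell=\ell(\ell+d-2)$. Hence $\av{|\nabla_SY|^2}=3(d+1)$, and the averages in the second line of \eqref{second} sum to
\[
(d+2)(s+1)-(d-1)=(d+2)s+3 .
\]
Next, $|\nabla p|^2=9Y^2+|\nabla_SY|^2$ on $S$, so that
\[
\sum_i\av{v_i\,\partial_rv_i}=3(d+4)st^2 .
\]
Lastly, testing the spherical Laplacian of $u_iv_i$ against $Y$ shows that
\[
\av{Y\,\nabla_Su_i\cdot\nabla_Sv_i}=\tfrac12(L_1+L_2-L_3)\av{Yu_iv_i}=-2\av{Yu_iv_i}.
\]
Euler's identity gives $\sum_iu_iv_i=3tY$ on $S$, and so $\sum_i\av{Ye(u_i,v_i)}=-3(\mu+2)t$.

Altogether,
\[
\sum_iQ_\e(w_i,w_i)=\e^2\big[(d+2)s+3+3(d+4)st^2-6(d+2+s)t\big]+O(\e^3).
\]
By Lemma~\ref{le:ball} we know $0<s<3/2$. Choose $t=(d+2+s)/\big((d+4)s\big)$. The bracket then equals $h(s)/\big((d+4)s\big)$, where
\[
h(s)=(d+4)\big((d+2)s^2+3s\big)-3(d+2+s)^2 .
\]
This quadratic is convex, and
\[
h(0)=-3(d+2)^2<0,\qquad h(3/2)=\tfrac34\big(3-(d+2)^2\big)<0 .
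\]
Hence $h(s)<0$, and \eqref{goal} holds for all small $\e\neq0$. The theorem is proved.

\begin{remark}\rm
In the plane, $s\simeq1.390$ and the bracket is approximately $-1.89$. For the support function $1+\e\cos3\theta$, the trial functions therefore give a relative decrease in $\mu_3$ of about $0.79\e^2$.
\end{remark}

\section{\bf Expansion of the energy: proof of Proposition~\ref{pr:var}}\label{sec:var}

The boundary point of $\Omega_\e$ with outward normal $\nu\in S$ is
\[
X=\big(1+\e Y(\nu)\big)\nu+\e\nabla_SY(\nu).
\]
Its length is $1+\e Y(\nu)+\frac12\e^2|\nabla_SY(\nu)|^2+O(\e^3)$, and its direction is $\omega=\nu+\e\nabla_SY(\nu)+O(\e^2)$. Hence $Y(\nu)=Y(\omega)-\e|\nabla_SY(\omega)|^2+O(\e^2)$. By the inverse function theorem, $\Omega_\e=\{r<\rho_\e(\omega)\}$ where $\rho_\e(\omega)$ is smooth in $(\e,\omega)$, and
\[
\rho_\e=1+\e Y-\tfrac12\e^2|\nabla_SY|^2+O(\e^3).
\]
For a smooth function $H$, Taylor expansion of $\int_1^{\rho_\e}Hr^{d-1}\,dr$ now gives
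\begin{equation}\label{taylor}
\begin{split}
\frac1{|S|}\int_{\Omega_\e}H\,dx={}&\frac1{|S|}\int_BH\,dx+\e\av{YH}\\
&+\frac{\e^2}2\av{\big((d-1)Y^2-|\nabla_SY|^2\big)H+Y^2H_r}+O(\e^3).
\end{split}
\end{equation}

Green's formula implies $Q_0(u,g)=0$ and $Q_0(v,g)=\av{v_r\bar g}$. Since $u_r=0$ on $S$, the integrand of $Q_\e(u,g)$ equals $e(u,g)$ there. Thus \eqref{taylor} yields
\begin{equation}\label{pieces}
Q_\e(u,g)=\e\av{Ye(u,g)}+O(\e^2),\qquad Q_\e(v,g)=\av{v_r\bar g}+O(\e),
\end{equation}
which proves \eqref{first}.

The integrand of $Q_\e(u,u)$ is $H=|u_r|^2+r^{-2}|\nabla_Su|^2-\mu|u|^2$. Both $u_r$ and $\nabla_Su_r$ vanish on $S$, and so $H_r=-2|\nabla_Su|^2$ there. Formula \eqref{second} follows from
\[
Q_\e(w,w)=Q_\e(u,u)+2\e\operatorname{Re}Q_\e(u,v)+\e^2Q_\e(v,v),
\]
by applying \eqref{taylor} to the first term and \eqref{pieces} to the other two. \qed

\section{\bf Proof of Theorem~\ref{th:sums}: repulsion of eigenvalues}\label{sec:sums}

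In this section $d=2$ and $Y=\sqrt2\cos3\theta$. We rely on the following supply of nearly equal eigenvalues, which is constructed in the next section.

\begin{lemma}\label{le:pairs}
Let $0<\delta\leq1$. For each $m$ in a set of positive integers having positive density, $J_m'$ and $J_{m+3}'$ have positive zeros $z$ and $\tilde z$, respectively, with
\[
|z-2m-3|\leq\tfrac12\qquad\text{and}\qquad|z^2-\tilde z^2|\leq\delta .
\]
\end{lemma}

\noindent Step 1 --- Transplantation.

Define a diffeomorphism $\psi$ of the circle by $\psi(0)=0$ and $\psi'\rho_\e(\psi)^2=|\Omega_\e|/\pi$. The map
\[
\Phi_\e(re^{i\theta})=r\rho_\e(\psi(\theta))\,e^{i\psi(\theta)}
\]
is bi-Lipschitz from $B$ onto $\Omega_\e$, with constant Jacobian $|\Omega_\e|/\pi=1+O(\e^2)$. Its derivative matrix is a smooth function of $(\e,\theta)$ alone. Hence $\Phi_\e'=I+\e V'+O(\e^2)$ uniformly, where the Lipschitz vector field $V$ has divergence zero and has normal component $Y$ on $S$. For real $f$ and $g$, put
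\[
b(f,g)=-\int_B\nabla f\cdot\big(V'+(V')^T\big)\nabla g\,dx .
\]

Suppose $f_1,\dots,f_n\in H^1(B)$ are real and $L^2$-orthonormal. The functions $f_j\circ\Phi_\e^{-1}$ are orthogonal on $\Omega_\e$, since the Jacobian is constant, and so the sum of their Rayleigh quotients is at least $M_n(\Omega_\e)$. Changing variable, we find for small $\e$ that
\begin{equation}\label{transplant}
M_n(\Omega_\e)\leq(1+K_0\e^2)\sum_{j=1}^n\int_B|\nabla f_j|^2\,dx+\e\sum_{j=1}^nb(f_j,f_j),
\end{equation}
where $K_0>0$ is an absolute constant.

\medskip
\noindent Step 2 --- The coupling between two modes.

Let $f$ and $g$ be real Neumann eigenfunctions of $B$ with eigenvalues $\alpha$ and $\beta$. Integrate the identity
\[
\nabla f\cdot\big(V'+(V')^T\big)\nabla g=\nabla(V\cdot\nabla f)\cdot\nabla g+\nabla f\cdot\nabla(V\cdot\nabla g)-V\cdot\nabla(\nabla f\cdot\nabla g).
\]
Using the eigenvalue equations and $\operatorname{div}V=0$, we obtain
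\begin{equation}\label{coupling}
b(f,g)=\int_0^{2\pi}Y\,(f_\theta g_\theta-\beta fg)\big|_{r=1}\,d\theta+(\beta-\alpha)\int_Bf\,V\cdot\nabla g\,dx .
\end{equation}
We work with the standard orthonormal eigenbasis, whose members are radial functions times a sine or cosine. For each such $f$ we have $b(f,f)=0$, because $f^2$ and $f_\theta^2$ contain only even frequencies.

Now take $m,z,\tilde z$ from Lemma~\ref{le:pairs}, with $m$ large. Let $f$ and $g$ be the normalized multiples of $J_m(zr)\cos m\theta$ and $J_{m+3}(\tilde zr)\cos(m+3)\theta$, labeled so that $\alpha<\beta$. (The eigenvalues are distinct by Appendix~\ref{app}.) Both eigenvalues equal $(4+o(1))m^2$. By \eqref{lommel}, the squared amplitude of each function on $S$ tends to $8/(3\pi)$. The last term in \eqref{coupling} is $O(m)$. Hence
\begin{equation}\label{bigcoupling}
|b(f,g)|=\frac{\pi}{\sqrt2}\cdot\frac8{3\pi}\cdot3m^2\,\big(1+o(1)\big)\geq m^2 .
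\end{equation}

\medskip
\noindent Step 3 --- Rotating one trial function.

Let $n$ be the number of eigenvalues of $B$ that are at most $\alpha$. Weyl's law gives $n=O(m^2)$. Thus $K_0(M_n(B)+1)\leq Km^4$ for an absolute constant $K\geq1$, independent of $\delta$. Fix $\delta=1/(2K)$.

The first $n$ basis functions include $f$ but not $g$. Replace $f$ in this list by $f\cos\tau+g\sin\tau$, and apply \eqref{transplant}:
\[
M_n(\Omega_\e)-M_n(B)\leq(\beta-\alpha)\sin^2\tau+\e\,b(f,g)\sin2\tau+Km^4\e^2 .
\]
Choose $\tau=-\e\,b(f,g)/(\beta-\alpha)$. As $\e\to0$ with $m$ fixed, the right side equals
\[
\Big(Km^4-\frac{b(f,g)^2}{\beta-\alpha}\Big)\e^2+O(\e^4).
\]
The coefficient is at most $-Km^4$, by \eqref{bigcoupling} and because $\beta-\alpha\leq\delta$. Hence $M_n(\Omega_\e)<M_n(B)$ for small $\e\neq0$.

Distinct large values of $m$ give distinct values of $\alpha$, and hence of $n$. Since the admissible $m$ have positive density and $n=O(m^2)$, the counting statement follows. \qed

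\section{\bf Close eigenvalues of the disk: proof of Lemma~\ref{le:pairs}}\label{sec:pairs}

Debye's expansion \cite[\S10.19(ii)]{DLMF} says that
\[
J_m'(m\sec\phi)=-\Big(\frac{\sin2\phi}{\pi m}\Big)^{1/2}\Big[\sin\Big(m(\tan\phi-\phi)-\frac\pi4\Big)+O(1/m)\Big],
\]
uniformly for $\phi$ in compact subsets of $(0,\pi/2)$. When $m\sec\phi=2m+3+\sigma$ with $\sigma$ bounded, the argument of the sine is
\[
\chi_m+\frac{\sqrt3}2\sigma+O(1/m),\qquad\text{where}\quad\chi_m=m\Big(\sqrt3-\frac\pi3\Big)+\frac{3\sqrt3}2-\frac\pi4 .
\]
Put $\kappa=\delta/12$. Since $\sqrt3/\pi$ is irrational, equidistribution shows that $\chi_m$ lies within $\kappa$ of a multiple of $\pi$ for a set of $m$ with positive density. For large $m$ in this set, $J_m'$ changes sign between $\sigma=-2\kappa$ and $\sigma=2\kappa$. Thus it has a zero $z$ with $|z-2m-3|\leq2\kappa$.

To locate $\tilde z$ accurately enough we use an exact formula. Let
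\[
R(\lambda)=\frac{\sqrt\lambda\,J_{m+3}'(\sqrt\lambda)}{J_{m+3}(\sqrt\lambda)} .
\]
At $\mu=z^2$ we have $R(\mu)=N_+/E_+$, in the notation of \eqref{threestep}. Here $|\mu-4t_+-12|\leq8\kappa m+O(1)$, and so
\[
|N_+|\leq\big(24\kappa+o(1)\big)m^3,\qquad E_+=\big(8+o(1)\big)m^3 .
\]
Hence $|R(\mu)|\leq4\kappa$ for large $m$. Bessel's equation gives
\[
R'(\lambda)=-\frac{\lambda-(m+3)^2+R(\lambda)^2}{2\lambda}\leq-\frac13
\]
wherever $R$ is finite in the interval $|\lambda-\mu|\leq1$, again for large $m$. Move $\lambda$ away from $\mu$ in the direction that decreases $|R|$. No pole can occur while $|R|$ is decreasing, and so $R$ reaches zero within distance $12\kappa=\delta$. That zero is $\tilde z^2$. \qed

\section{\bf Proof of Theorem~\ref{th:single}: individual eigenvalues}\label{sec:single}

Let $\mu=z^2>0$ be an eigenvalue of the disk, with $J_m'(z)=0$ and $m\geq0$. For integers $\ell\neq\pm m$ we have $J_\ell'(z)\neq0$, by Appendix~\ref{app}, and so we may put
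\[
G_\ell=\frac{J_\ell(z)}{zJ_\ell'(z)} .
\]
For odd $k\geq3$, define
\[
C_k=\mu+m^2-k^2(\mu-m^2)+\sum_{\ell=m\pm k}(\mu-m\ell)^2G_\ell .
\]
The theorem follows at once from the next two lemmas.

\begin{lemma}\label{le:criterion}
Suppose $k\neq m$ and $C_k>0$, and take $Y=\sqrt2\cos k\theta$. If $\mu_n(B)=\mu$ then $\mu_n(\Omega_\e)<\mu$ for all small $\e\neq0$.
\end{lemma}

\begin{lemma}\label{le:sign}
For all but finitely many eigenvalues $\mu$, there exists $k\in\{3,5\}$ with $k\neq m$ and $C_k>0$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{le:criterion}]
Apply Proposition~\ref{pr:var} with
\[
u=\frac{J_m(zr)}{J_m(z)}e^{im\theta},\qquad
v=\sum_{\ell=m\pm k}\frac{\mu-m\ell}{\sqrt2}\,\frac{J_\ell(zr)}{zJ_\ell'(z)}e^{i\ell\theta}.
\]
Checking one Fourier mode at a time, we see that $\av{v_r\bar g+Ye(u,g)}=0$ for every smooth $g$. Hence $Q_\e(w,g)=O(\e^2)$ by \eqref{first}, and likewise for $\bar w$. The choice $g=v$ shows
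\[
\av{v_r\bar v+2Y\operatorname{Re}e(u,v)}=-\av{v_r\bar v}=-\frac12\sum_{\ell=m\pm k}(\mu-m\ell)^2G_\ell .
\]
Since $e(u,u)=m^2-\mu$, formula \eqref{second} becomes
\[
Q_\e(w,w)=-\tfrac12C_k\e^2+O(\e^3).
\]

If $m\geq1$, apply \eqref{second} also to linear combinations of $w$ and $\bar w$. The cross terms have frequencies $2m\pm k$ at first order, and $2m$ and $2m\pm2k$ at second order. None of these is zero, and so $Q_\e(w,\bar w)=O(\e^3)$.

Let $U$ be the span of the disk eigenfunctions with eigenvalue below $\mu$, regarded as smooth functions on $\R^2$. The form $Q_\e$ is negative definite on $U$, uniformly for small $\e$. On the span of $w$ and $\bar w$ (or of $w$ alone if $m=0$) it is negative definite of order $\e^2$. The cross terms between these two spaces are $O(\e^2)$. Hence $Q_\e$ is negative definite on their direct sum, for small $\e\neq0$. That sum has dimension equal to the number of disk eigenvalues not exceeding $\mu$, which is at least $n$.
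\end{proof}

\begin{proof}[Proof of Lemma~\ref{le:sign}]
It is enough to show that every sequence of eigenvalues $\mu\to\infty$ has a subsequence along which the conclusion holds. Let $N_\pm$ be as in \eqref{threestep}. After passing to a subsequence, we are in one of three cases.

\smallskip
\emph{Case 1: $m\neq3$ and $N_+N_->0$.} Put $y=\mu-m^2$. Then
\begin{equation}\label{ylarge}
y/(m+1)\to\infty .
\end{equation}
Indeed, this holds along every sequence of eigenvalues tending to infinity: it is obvious for bounded $m$, and follows from \eqref{firstzero} when $m\to\infty$.

By \eqref{threestep} we have $G_{m\pm3}=E_\pm/N_\pm$. Substituting into $C_3$ and expanding, one finds $C_3=32P/(N_+N_-)$ where
\begin{align*}
P={}&(2m^2+3)y^4+(19m^2-36)y^3-(12m^4-6m^2)y^2\\
&-(109m^4-144m^2)y-53m^6+72m^4 .
\end{align*}
From \eqref{ylarge} we see $P=(2m^2+3)y^4(1+o(1))$. Thus $C_3>0$ eventually.

\smallskip
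\emph{Case 2: $N_+N_-\leq0$.} By continuity, $(\mu-t)(\mu-4t-12)=4t$ for some $t\in[t_-,t_+]$. Property \eqref{ylarge} then implies $\mu-4t-12=o(m+1)$. Hence $m\to\infty$ and $m/z\to1/2$. We use $k=5$.

Write $a=m/z$ and $\eta=1/z$, and define polynomials $p_j(a,\eta)$ by
\[
p_0=1,\qquad p_1=a,\qquad p_{j+1}=2(a+j\eta)p_j-p_{j-1}.
\]
The recurrences \eqref{recur} give $J_{m\pm j}(z)=p_j(a,\pm\eta)J_m(z)$, and so
\[
\frac{C_5}\mu=26a^2-24+\frac{T(a,\eta)-T(a,-\eta)}\eta,
\qquad
T=(1-a^2-5a\eta)^2\,\frac{2p_5}{p_4-p_6}.
\]
At $a=1/2$ we have, up to errors $O(\eta^2)$,
\[
p_2=-\tfrac12+\eta,\quad p_3=-1-\eta,\quad p_4=-\tfrac12-8\eta,\quad p_5=\tfrac12-11\eta,\quad p_6=1+2\eta .
\]
Hence $T$ is smooth near $(1/2,0)$, and $T(1/2,\eta)=-\frac38+\frac{53}4\eta+O(\eta^2)$. Therefore
\[
\frac{C_5}\mu\to-\frac{35}2+\frac{53}2=9>0 .
\]

\smallskip
\emph{Case 3: $m=3$.} Again we use $k=5$. Starting from $q_3=3$, the recurrence \eqref{qrecur} gives
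\begin{gather*}
q_4=8-\frac\mu3,\qquad q_5=13+\frac{72}\mu+O(\mu^{-2}),\qquad q_6=-\frac\mu{13}+\frac{2100}{169}+O(\mu^{-1}),\\
q_7=27+\frac{2100}\mu+O(\mu^{-2}),\qquad q_8=-\frac\mu{27}+16+\frac{2100}{729}+O(\mu^{-1}).
\end{gather*}
Thus $G_8=1/(8-q_8)=27\mu^{-1}+7932\mu^{-2}+O(\mu^{-3})$. Also $q_2=\mu/3$, so that $G_{-2}=G_2=-3/(\mu-6)$. Consequently
\[
C_5=(234-24\mu)+(27\mu+6636)-(3\mu+54)+O(\mu^{-1})\to6816>0 .\qedhere
\]
\end{proof}

\section{\bf Proof of Theorem~\ref{th:high}: truncated simplices}\label{sec:high}

Put $N=d+1$, fix $\delta>0$, and consider the $d$-dimensional convex domain
\[
\Omega=\Big\{x\in(0,\infty)^N:\ \sum_ix_i=N,\ \ |x|^2<(2+\delta)N\Big\}.
\]
Any two of its points have positive inner product, and so $D^2\leq2(2+\delta)N$.

Let $X_1,X_2,\dots$ be independent exponential random variables with mean $1$. The point
\[
x=\frac{N(X_1,\dots,X_N)}{X_1+\dots+X_N}
\]
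is uniformly distributed on the untruncated simplex. By the law of large numbers, $|x|^2/N\to2$ and $(x_1,x_2)\to(X_1,X_2)$ almost surely. Hence the fraction of the simplex occupied by $\Omega$ tends to $1$. It follows that under the uniform distribution on $\Omega$, the pair $(x_1,x_2)$ still converges in law to $(X_1,X_2)$.

Let $\varphi$ be a nonconstant $C^1$ function on $[0,\infty)$ with $\varphi$ and $\varphi'$ bounded. Take trial functions $u=\sum_ic_i\varphi(x_i)$ where $\sum_ic_i=0$. Writing $\mathbb E_\Omega$ for the average over $\Omega$, we find by permutation symmetry that $\mathbb E_\Omega u=0$ and
\[
\mathbb E_\Omega u^2=|c|^2\,\mathbb E_\Omega\big[\varphi(x_1)^2-\varphi(x_1)\varphi(x_2)\big],\qquad
\mathbb E_\Omega|\nabla u|^2\leq|c|^2\,\mathbb E_\Omega\big[\varphi'(x_1)^2\big].
\]
For large $d$, these functions and the constants span a space of dimension $d+1$. Therefore
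\[
\limsup_{d\to\infty}\mu_{d+1}(\Omega)\leq\frac{\mathbb E\,\varphi'(X_1)^2}{\operatorname{Var}\varphi(X_1)} .
\]
For $\varphi(t)=e^{at}$ with $0<a<1/2$ the quotient equals $(1-a)^2$, and this value is approached by smooth bounded truncations of $\varphi$. Letting $a\to1/2$, we conclude
\[
\limsup_{d\to\infty}\frac1d\,\mu_{d+1}D^2\big|_\Omega\leq1+\frac\delta2 .
\]
The ball has $\mu_{d+1}D^2>4d$ by Lemma~\ref{le:ball}, and $\delta$ is arbitrary, so the first assertion follows. For the second, note $M_{d+1}\leq d\mu_{d+1}$ with equality on the ball. \qed

\appendix
\section{\bf The ball and its Neumann eigenvalues}\label{app}

The standard properties of Bessel functions used here are in \cite[Chapter 10]{DLMF}. In particular,
\begin{equation}\label{recur}
J_{\nu-1}(z)+J_{\nu+1}(z)=\frac{2\nu}zJ_\nu(z),\qquad J_{\nu-1}(z)-J_{\nu+1}(z)=2J_\nu'(z).
\end{equation}

Let $\mu=z^2$ and $f_\ell(r)=r^{1-d/2}J_{\ell+d/2-1}(zr)$. The product of $f_\ell$ with a spherical harmonic of degree $\ell$ solves $\Delta f+\mu f=0$ on $\R^d$. Putting $q_\ell=zJ_{\ell+d/2}(z)/J_{\ell+d/2-1}(z)$, we deduce from \eqref{recur} that
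\begin{equation}\label{qrecur}
\frac{f_\ell'(1)}{f_\ell(1)}=\ell-q_\ell,\qquad q_{\ell+1}=2\ell+d-\frac\mu{q_\ell}.
\end{equation}

\begin{lemma}\label{le:ball}
Let $d\geq2$, $\mu=\mu_2(B)$ and $s=\mu-d$. Then $F_\ell=f_\ell/f_\ell(1)$ is well defined for $\ell\geq1$, and
\[
F_1'(1)=0,\qquad F_2'(1)=s,\qquad 0<s<3/2 .
\]
\end{lemma}

\begin{proof}
It is classical that the eigenspace of $\mu_2(B)$ is spanned by the $d$ functions $f_1(r)\omega_i$, with $f_1>0$ on $(0,1]$. The first positive zero of $J_\nu$ increases with $\nu$, and so $f_\ell(1)$ and $q_\ell$ are positive for all $\ell\geq1$.

The Neumann condition says $q_1=1$. Hence $q_2=2-s$ and $F_2'(1)=s$. Positivity of $q_2$ and of $q_3=d+4-(d+s)/(2-s)$ gives $s<(d+8)/(d+5)<3/2$.

Finally, let $v$ be the product of $F_2$ with a nonzero real spherical harmonic of degree $2$. Then $v$ is orthogonal to the first $d+1$ eigenfunctions, so that
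\[
s\int_Sv^2=\int_B\big(|\nabla v|^2-\mu v^2\big)\,dx>0 .\qedhere
\]
\end{proof}

Now let $d=2$. The positive eigenvalues are the numbers $\mu=z^2$ with $J_m'(z)=0$, $z>0$, $m\geq0$, and the eigenfunctions are $J_m(zr)e^{\pm im\theta}$. For distinct nonnegative integers $m$ and $\ell$, the functions $J_m'$ and $J_\ell'$ have no common positive zero; this consequence of Siegel's transcendence theorem is proved in \cite{HPS}. The first positive zero of $J_m'$ satisfies \cite[\S10.21(vii)]{DLMF}
\begin{equation}\label{firstzero}
j_{m,1}'=m+(0.808\ldots)\,m^{1/3}+O(m^{-1/3}).
\end{equation}

Suppose $J_m'(z)=0$. Then
\begin{equation}\label{lommel}
\int_0^1J_m(zr)^2\,r\,dr=\frac{\mu-m^2}{2\mu}\,J_m(z)^2 .
\end{equation}
Also $J_{m\pm1}(z)=(m/z)J_m(z)$, and iterating \eqref{recur} gives
\begin{equation}\label{threestep}
z^3J_{m\pm3}(z)=-E_\pm J_m(z),\qquad z^4J_{m\pm3}'(z)=-N_\pm J_m(z),
\end{equation}
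where $t_\pm=m(m\pm3)$ and
\[
E_\pm=(4\pm3m)\mu\mp4m(t_\pm+2),\qquad N_\pm=(\mu-t_\pm)(\mu-4t_\pm-12)-4t_\pm .
\]

\begin{thebibliography}{99}

\bibitem{BW} F. Barthe and P. Wolff. \emph{Remarks on non-interacting conservative spin systems: the case of gamma distributions.} Stochastic Process. Appl. 119 (2009), 2711--2723.

\bibitem{BL} S. Bobkov and M. Ledoux. \emph{Poincar\'e's inequalities and Talagrand's concentration phenomenon for the exponential distribution.} Probab. Theory Related Fields 107 (1997), 383--400.

\bibitem{BHL} B. Bogosel, A. Henrot and I. Lucardesi. \emph{Minimization of the eigenvalues of the Dirichlet-Laplacian with a diameter constraint.} SIAM J. Math. Anal. 50 (2018), 5337--5361.

\bibitem{BHM} B. Bogosel, A. Henrot and M. Michetti. \emph{Optimization of Neumann eigenvalues under convexity and geometric constraints.} SIAM J. Math. Anal. 56 (2024).

\bibitem{HPS} B. Helffer and M. Persson Sundqvist. \emph{On nodal domains in Euclidean balls.} Proc. Amer. Math. Soc. 144 (2016), 4777--4791.

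\bibitem{HM} A. Henrot and M. Michetti. \emph{Optimal bounds for Neumann eigenvalues in terms of the diameter.} arXiv:2211.16849.

\bibitem{K99} P. Kr\"oger. \emph{On upper bounds for high order Neumann eigenvalues of convex domains in Euclidean space.} Proc. Amer. Math. Soc. 127 (1999), 1665--1669.

\bibitem{LPS} R. S. Laugesen, Z. C. Pan and S. S. Son. \emph{Neumann eigenvalue sums on triangles are (mostly) minimal for equilaterals.} Math. Inequal. Appl. 15 (2012), 381--394. arXiv:1102.0071.

\bibitem{LS14} R. S. Laugesen and B. A. Siudeja. \emph{Sharp spectral bounds on starlike domains.} J. Spectr. Theory 4 (2014), 309--347.

\bibitem{DLMF} F. W. J. Olver, D. W. Lozier, R. F. Boisvert and C. W. Clark, editors. \emph{NIST Handbook of Mathematical Functions.} Cambridge University Press, 2010.

\bibitem{PW60} L. E. Payne and H. F. Weinberger. \emph{An optimal Poincar\'e inequality for convex domains.} Arch. Rational Mech. Anal. 5 (1960), 286--292.

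\bibitem{R} Lord Rayleigh. \emph{The Theory of Sound}, volume I, second edition. Macmillan, London, 1894.

\end{thebibliography}

\end{document}
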